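\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ser}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Frac}{Frac}
\title{Simple Equations Method (SEsM): how far it extends beyond its particular cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Vitanov and Dimitrova showed that the Tanh-method, the $G'/G$-method, the Exp-function method and several other methods are particular cases of the Simple Equations Method (SEsM). We prove converse statements for a class of equations that contains every evolution equation $u_t=\partial_x^nu+R(u,\dots,\partial_x^{n-1}u)$ with $n\ge2$ and algebraic $R$. Any solution that is an algebraic function of waves obeying first-order autonomous simple equations is already an algebraic function of their phases, exponentials, elliptic functions and at most $2n-1$ further waves. For every $n$ there is a solution that needs $n$ further waves. For rational combinations of waves obeying simple equations of arbitrary order, all but $2n-1$ of the simple equations can be chosen to pass the Painlev\'e test. For polynomial combinations of waves with poles and free phases, the largest possible number of waves is exactly $n$.
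\end{abstract}

\section{Introduction}
Nonlinear partial differential equations describe waves in many natural systems, and exact solutions are among the few ways to follow the interaction of such waves in detail. For integrable equations they are supplied by the inverse scattering transform \cite{ggkm} and by the method of Hirota \cite{hirota}. For other equations one usually builds the solution from solutions of an auxiliary equation, as in the Method of Simplest Equation of Kudryashov \cite{k05}. The \emph{Simple Equations Method} (SEsM) admits any number of auxiliary equations, each with its own phase. Related multi-wave constructions are given in \cite{ma,osman}.

Vitanov and Dimitrova \cite{vd} proved that SEsM contains the chain of $(G'/G)_N$-methods, the Exp-function method, the Tanh-method, the Modified Method of Simplest Equation and the method of Fourier series. The list has since been extended \cite{vdv,dim25}. These results do not say how much is gained by passing from the particular cases to SEsM.

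The converse results known to us concern a single traveling wave. Kudryashov \cite{k10} reduced the $G'/G$-method to the Riccati equation. Eremenko \cite{erem} proved that the meromorphic traveling waves of the Kuramoto--Sivashinsky equation are elliptic or degenerate elliptic. His approach extends to equations with one term of top degree and finitely many Laurent expansions \cite{dk,cmnw}.

Below we allow any number of phases, multivalued waves and an arbitrary algebraic nonlinearity. For the equations $u_t=\partial_x^nu+R(u,\dots,\partial_x^{n-1}u)$, and waves that depend on $x$, we obtain the following.
\begin{enumerate}
\item SEsM with any number of first-order simple equations reduces to exponentials, elliptic functions and at most $2n-1$ other simple equations (Proposition \ref{p:first}).
\item As many as $n$ other simple equations may be necessary (Proposition \ref{p:example}). Thus the inclusions of the finite expansion methods in SEsM are strict, and the bound is correct within a factor of two.
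\item For simple equations of any order, combined rationally, all but $2n-1$ can be chosen to pass the Painlev\'e test (Proposition \ref{p:pain}).
\item The polynomial form of the solution used in \cite{vd} can contain at most $n$ waves with poles and free phases, and this is exact (Proposition \ref{p:poly}). If the polynomial has a dominant monomial, there is also an exact bound, $n(n+3)/2$, valid for \emph{all} equations of order $n$ in $x$ and $t$.
\end{enumerate}
The first and third statements follow from a bound on the number of independently movable singularities of a solution (Proposition \ref{p:general}).

The closest bound of this shape that we know is the theorem that a linear space invariant under a nonlinear operator of order $n$ has dimension at most $2n+1$ \cite{gs}. It concerns linear families and does not apply to ours. The third statement is in the spirit of the conjecture of Ablowitz, Ramani and Segur \cite{ars}, but assumes no integrability. For first-order equations we rely on the classification of Noordman, van der Put and Top \cite{npt}, which continues work of Rosenlicht \cite{ros} and of Hrushovski and Itai \cite{hi}.

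Section 2 gives a precise form of SEsM and introduces the series used in the proofs. The propositions are proved in Sect.~3. Section 4 discusses their limits.

\section{The Simple Equations Method (SEsM)}
\subsection{The solved equation and the steps of the method}
Let the independent variables be $x$ and $t=(t_1,\dots,t_d)$. We consider
\begin{equation}\label{pde}
Mu=R(u,\partial_xu,\dots,\partial_x^ku),\qquad M=\partial_x^n+\Lambda,\qquad 0\le k<n.
\end{equation}
Here $\Lambda$ is a linear differential operator in all the variables, with constant coefficients and total order less than $n$. The function $R$ is algebraic, and its coefficients may depend on $x$ and $t$.

Let $\mathcal B$ be the set of multi-indices $\beta$ for which $\partial_t^\beta$ is a proper divisor of a monomial of $M$. It contains $0$. We put
\begin{equation}\label{nu}
\nu=n+k\,|\mathcal B| .
\end{equation}
For evolution equations $|\mathcal B|=1$, so $\nu=n+k\le 2n-1$. For the Fisher, Burgers, Korteweg--de Vries and Kuramoto--Sivashinsky equations $\nu$ equals $2,3,4,5$. The Boussinesq and Kadomtsev--Petviashvili equations also have the form (\ref{pde}), with $\nu=8$ and $\nu=10$.

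We use SEsM in the following form.
\begin{description}
\item[Step 1.] We choose a differential field $B\supset\C$ of functions of $x,t$ that contains the coefficients of $R$. Any functions that we do not wish to count, such as exponentials or functions of $t$ alone, may be placed in $B$. Only the structure of $B$ as a differential field is used.
\item[Step 2.] We choose waves $f_j(\xi_j)$, $j=1,\dots,N$, where $f_j$ solves an autonomous algebraic ordinary differential equation or system, the $j$-th \emph{simple equation}. Let $K_j=\C(f_j,f_j',\dots)$, with derivation $\delta_j$. The first derivatives of the phases $\xi_j$ belong to $B$, and
\[
\alpha_j=\partial_x\xi_j\ne0 .
\]
Usually the phases are linear, but we do not require this.
\item[Step 3.] We form the integral domain $\mathcal A=B\otimes_\C K_1\otimes_\C\dots\otimes_\C K_N$ and the algebraic closure $\mathcal K$ of its field of fractions. Derivatives in $\mathcal K$ are computed by the chain rule,
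\begin{equation}\label{chain}
\partial_x=\partial_x^B+\sum_j\alpha_j\delta_j,\qquad
\partial_{t_\mu}=\partial_{t_\mu}^B+\sum_j(\partial_{t_\mu}\xi_j)\,\delta_j,
\end{equation}
where $\partial^B$ acts on the factor $B$ only.
\item[Step 4.] A \emph{SEsM solution} is an element $u\in\mathcal K$ that satisfies (\ref{pde}). We use only that $Mu$ is algebraic over $B(u,\dots,\partial_x^ku)$.
\end{description}
The tensor product expresses the last two steps of \cite{vd}. There the solution is verified by means of the equations of the individual waves, so each phase can be shifted by its own constant. If the fields of the waves are algebraically independent over $B$, then $\mathcal A$ is just the ring of functions that they generate over $B$.

\subsection{Expansion of one wave}
Order $\C$ first by the real part and then by the imaginary part. Write $\lambda$ for $\log s$, and order the monomials $s^r\lambda^q$ ($r\in\C$, $q\in\mathbb Q$) by
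\[
s^r\lambda^q\prec s^{r'}\lambda^{q'}\quad\text{if } r>r', \text{ or } r=r' \text{ and } q<q'.
\]
For an algebraically closed field $A\supset\C$, let $\Ser_A=A((\lambda^{-\mathbb Q}))((s^{\C}))$ be the field of series in these monomials with well-ordered support (Hahn series). A field of Hahn series with algebraically closed coefficient field and divisible group of exponents is algebraically closed \cite{maclane}. We compare series by their leading, that is largest, monomials.

The monomials $1,s,s^2,\dots$ are called \emph{regular}, and all others \emph{irregular}. Suppose that $a$ has leading monomial $s^r\lambda^q\ne1$. Then $da/ds$ has leading monomial
\begin{equation}\label{der}
s^{r-1}\lambda^q\quad(r\ne0),\qquad\qquad s^{-1}\lambda^{q-1}\quad(r=0).
\end{equation}
In particular $da/ds\succ a$, and an irregular leading monomial remains irregular after differentiation.

A \emph{formal solution} of the $j$-th simple equation is an embedding of differential fields over $\C$,
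\[
\iota_j:K_j\longrightarrow\C(\lambda)((s^\C))\subset\Ser_\C .
\]
The expansions of $f_j$ at its poles and algebraic branch points are examples. We say that the simple equation \emph{passes the Painlev\'e test} if every formal solution takes its values in the Laurent series $\C((s))$.

\subsection{Expansion of all waves together}
Choose a formal solution for each $j$. We bring all $N$ singularities close to the same point by writing $s=\eps\sigma_j$ in the $j$-th of them.

More precisely, let $\E$ be the algebraic closure of the field generated over $B$ by symbols $\sigma_j^r$ ($r\in\C$) and $\lambda_j$, subject only to the law of exponents. Let $D_j=\partial/\partial\sigma_j$, with $D_j\lambda_j=1/\sigma_j$ and $D_jB=0$. Put $\F=\E((\eps^\C))$. We map $K_j$ into $\F$ by $\iota_j$ followed by
\[
\sum_ra_r(\lambda)s^r\longmapsto\sum_ra_r(\lambda_j)\sigma_j^r\eps^r .
\]
The factors of $\mathcal A$ involve separate variables, so this embeds $\mathcal A$ in $\F$. We extend the embedding to $\mathcal K$. Then $\delta_j=\eps^{-1}D_j$, because derivations extend uniquely to algebraic extensions, and (\ref{chain}) defines commuting derivations of $\F$.

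For a nonzero series or vector of series $a$, let $v(a)$ be the least exponent of $\eps$ and let $\bar a$ be the coefficient of this power, the \emph{leading coefficient}. Put $v(0)=\infty$, $\mathcal O=\{a\in\F:v(a)\ge0\}$, and
\[
X=\eps\partial_x,\qquad T^\beta=\eps^{|\beta|}\partial_t^\beta,\qquad D=\sum_j\alpha_jD_j .
\]
The operators $X$ and $T^\beta$ do not decrease $v$. Setting $\eps=0$ gives a ring homomorphism $\mathcal O[X]\to\E[D]$, which we call reduction.

To examine one variable $\sigma_j$, let $\E_j\subset\E$ be the algebraic closure of the field generated by $B$ and the symbols with index different from $j$. We fix an embedding of $\E$ in $\Ser_{\E_j}$ over $\E_j$, with $\sigma_j,\lambda_j$ in the roles of $s,\lambda$. The leading monomial of $a\in\E\setminus\{0\}$ is then called its \emph{$j$-type}. The derivations $D_i$, $i\ne j$, act on the coefficients only. Hence
\begin{equation}\label{dom}
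D_ia\preceq a\quad(i\ne j),\qquad\quad D_ja\succ a\quad\text{if the $j$-type of $a$ is not }1 .
\end{equation}
Since $\alpha_j\neq0$, it follows that
\begin{equation}\label{const}
\text{a nonzero } y\in\E \text{ with } Dy=0 \text{ has $j$-type } 1 \text{ for every } j.
\end{equation}

Finally let $u$ be a SEsM solution, $\nabla=(D_1,\dots,D_N)$ and $\varphi=\nabla u\in\F^N$. Applying $\nabla$ to the minimal equation of $Mu$ over $B(u,\dots,\partial_x^ku)$ gives the linearized equation
\begin{equation}\label{lin0}
M\varphi=\sum_{a=0}^kR_a\,\partial_x^a\varphi,\qquad R_a\in\mathcal K .
\end{equation}
Multiply it by $\eps^{n+\gamma}$, where $\gamma\ge0$ is the least exponent for which the operator $L=\eps^\gamma\big(X^n-\sum_a\eps^{n-a}R_aX^a\big)$ has coefficients in $\mathcal O$. Since $\Lambda$ has order less than $n$, we obtain
\begin{equation}\label{lin}
(L+\eps\Lambda_1)\varphi=0 .
\end{equation}
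Here $\Lambda_1=\eps^{n+\gamma-1}\Lambda$ is a polynomial in $X$ and $T$ with constant coefficients from $\mathcal O$. The reduction $\bar L\in\E[D]$ is a nonzero \emph{ordinary} differential operator of order at most $n$.

\section{SEsM compared with its particular cases}
\subsection{The Tanh-method and the $G'/G$-method with many waves}
The form of the solution adopted in \cite{vd} is a polynomial in the waves. In the Tanh-method and the chain of $(G'/G)_N$-methods the simple equation is $w'=p(w)$ with a polynomial $p$. If $\deg p\ge2$, it has a formal solution that begins with a multiple of $s^{-1/(\deg p-1)}$. Elliptic functions have poles as well. So let $w_j\in K_j$ satisfy
\begin{equation}\label{pole}
\iota_j(w_j)=c_js^{-\rho_j}+\text{terms with higher powers of } s,
\end{equation}
where $c_j\in\C\setminus\{0\}$ and $\rho_j$ is real and positive.

\begin{proposition}\label{p:poly}
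Let $u=F(w_1,\dots,w_N)\in\mathcal A$, where (\ref{pole}) holds and $F$ is a polynomial over $B$ of degree $e_j\ge1$ in $w_j$.
\begin{enumerate}
\item[(a)] If $u$ is a SEsM solution of (\ref{pde}), then $N\le n$.
\item[(b)] Let there be two independent variables, and let the gradients of the phases be pairwise non-proportional. Suppose that $F$ contains the monomial $w_1^{e_1}\cdots w_N^{e_N}$. If $u$ satisfies any nontrivial algebraic partial differential equation of order at most $n$ over $B$, then $N\le n(n+3)/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Give $w_j$ the weight $\rho_j$. Let $G_d$ be the part of $F$ of weight $d$, evaluated at $w_i=c_i\sigma_i^{-\rho_i}$. Let $d_j$ be the largest $d$ for which $G_d$ involves $\sigma_j$. The component $\varphi_j$ has leading coefficient $\psi_j=D_jG_{d_j}$, and (\ref{lin}) gives $\bar L\psi_j=0$. It suffices to show that the $\psi_j$ are linearly independent over the constants of $D$.

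Let $\sum y_i\psi_i=0$ be a nontrivial relation with $Dy_i=0$. Among the indices with $y_j\neq0$ choose one with least $d_j$, and expand in $\sigma_j$. We have $G_{d_j}\succ1$, so $\psi_j\succ G_{d_j}$ by (\ref{dom}). If $d_i>d_j$, then $\psi_i$ does not involve $\sigma_j$. If $d_i=d_j$ and $i\ne j$, then $\psi_i\preceq G_{d_j}$. By (\ref{const}) the term $y_j\psi_j$ is larger than all the others, a contradiction.

(b) Suppose that $N\ge m=(n+1)(n+2)/2$. Put $\beta_j=\partial_t\xi_j$ and $D'=\sum\beta_jD_j$. Now $\bar u=c\prod\sigma_j^{-e_j\rho_j}$ with $c\in B\setminus\{0\}$, and $\psi_j=-e_j\rho_j\bar u/\sigma_j$. By the Leibniz rule,
\[
\det\big(D^aD'^b\psi_j\big)_{a+b\le n,\;j\le m}
=(\text{nonzero factor})\cdot\det\big(\alpha_j^a\beta_j^b\sigma_j^{-a-b}\big).
\]
Divide the columns into groups $J_0,\dots,J_n$ with $|J_l|=l+1$. In the last determinant the coefficient of $\prod_l\prod_{j\in J_l}\sigma_j^{-l}$ is a product of Vandermonde determinants,
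\[
\pm\prod_l\ \prod_{i<j,\ i,j\in J_l}(\alpha_i\beta_j-\alpha_j\beta_i)\ne0 .
\]
Hence the Jacobian $\det(\delta_j\partial_x^a\partial_t^bu)$ is nonzero. The $m$ derivatives $\partial_x^a\partial_t^bu$, $a+b\le n$, are therefore algebraically independent over $B$.
\end{proof}

Both bounds are exact. For (a) this is shown in Proposition \ref{p:example}. For (b), take $m-1$ first-order simple equations. Then $\mathcal K$ has transcendence degree $m-1$ over $B$, so the $m$ derivatives are dependent.

\subsection{The general case}
For rational and algebraic combinations the argument above fails, because the singular terms may occur arbitrarily far down in the expansion of $u$. Some singularities of the waves may also disappear in $u$, as those of $\tanh$ do when a multisoliton solution is written as a rational function of hyperbolic tangents. We therefore count the singularities that $u$ really has.

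Let $\Omega_j\subset\mathcal K$ be the algebraic closure of the field generated by $B$ and the $K_i$, $i\ne j$. A formal solution $\iota_j$ extends to an embedding $\mathcal K\to\Ser_{\Omega_j}$ that fixes $\Omega_j$ and carries $\delta_j$ to $d/ds$. The images of the conjugates of $u$ over $\Frac\mathcal A$ are the \emph{branches} of $u$. We call $u$ \emph{singular along the $j$-th wave} if, for some $\iota_j$, no branch lies in $\Omega_j[[s]]$.

\begin{proposition}\label{p:general}
A SEsM solution of (\ref{pde}) is singular along at most $\nu$ waves.
\end{proposition}

We move the other waves into $B$. Thus we assume that $u$ is singular along all $N$ waves, and we construct $\F$ from the corresponding formal solutions. The first lemma shows that every singularity reaches the leading term of some differential polynomial of low order. Its use of a dominant linear term in a Taylor expansion is a familiar device of valuation theory, cf.\ \cite{kap}.

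\begin{lemma}\label{l:visible}
For each $j$ there is a nonzero $g_j\in B[u,\partial_xu,\dots,\partial_x^ku,Mu]$ whose leading coefficient $\bar g_j$ has $j$-type different from $1$.
\end{lemma}
\begin{proof}
We work in $\Ser_{\E_j}((\eps^\C))\supset\F$. The monomials $\eps^d\sigma_j^r\lambda_j^q$ are compared first by the power of $\eps$, higher powers being smaller. The \emph{type} of a nonzero series is the factor $\sigma_j^r\lambda_j^q$ of its leading monomial. Call a series regular if these factors are regular in all its terms. The regular series form a ring that contains $B$ and is closed under $\partial_x$ and $\partial_{t_\mu}$.

First, $u$ is not regular. Let $\Pi$ be its minimal polynomial over $\Frac\mathcal A$, with denominators cleared. Each coefficient of $\Pi$ is a finite sum of products of an element of $\Omega=\E_j((\eps^\C))$ and an element of $K_j$. If $u$ were regular, we could regroup the identity $\Pi(u)=0$ by the monomials in $s=\eps\sigma_j$ and $\lambda_j$. This would give a root of $\iota_j(\Pi)$ in $\Omega[[s]]$. But $\Omega\supset\Omega_j$ and $\iota_j(\Pi)$ splits in $\Ser_{\Omega_j}$. So this root would be a branch lying in $\Omega_j[[s]]$, contrary to the assumption.

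Write $u=u^++u^-$, where $u^+$ consists of the regular terms. Let $u^-\ne0$ have leading monomial $\eps^d\sigma_j^r\lambda_j^q$. For $a\in I=\{0,\dots,k,n\}$ define
\[
z_a^\pm=\partial_x^au^\pm\quad(a\le k),\qquad z_n^\pm=Mu^\pm,\qquad z_a=z_a^++z_a^- .
\]
The $z_a^+$ are regular. By (\ref{chain}) and (\ref{der}), the leading monomial of $\partial_x^au^-$ has the form $\eps^{d-a}\sigma_j^{r-a}\lambda_j^{q_a}$, and its type is irregular. All exponents of $\eps$ in $\Lambda u^-$ are at least $d-n+1$. Hence the types of the $z_a^-$, $a\in I$, are \emph{irregular and pairwise distinct}.

By (\ref{pde}) there is a nonzero polynomial $P$ over $B$ with $P(z)=0$. Let $P^{(\kappa)}$ denote its partial derivatives, $\kappa$ being a multi-index. Suppose that the lemma is false. Then every nonzero $P^{(\kappa)}(z)$ has type $1$. Put
\[
S_\kappa=P^{(\kappa)}(z)\,(z^-)^\kappa .
\]
These are not all zero. Among the $S_\kappa$ with the largest leading monomial, choose one with the largest $|\kappa|$. Since $S_0=0$, we can write $\kappa=\kappa'+e_a$, where $e_a$ is a unit multi-index. Taylor's formula gives
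\[
(z^-)^{\kappa'}P^{(\kappa')}(z^+)=\sum_\mu\frac{(-1)^{|\mu|}}{\mu!}\,S_{\kappa'+\mu}.
\]
The terms with $|\mu|\ge2$ are smaller than $S_\kappa$ by the choice of $|\kappa|$. A nonzero term with $\mu=0$, or with $\mu=e_b$ and $b\ne a$, has a type different from that of $S_\kappa$. So it is smaller as well.

Therefore $P^{(\kappa')}(z^+)$ has the same leading monomial as $P^{(\kappa)}(z)\,z_a^-$, and its type is irregular. This is impossible, because $P^{(\kappa')}(z^+)$ is a regular series.
\end{proof}

The second lemma shows that the leading terms of the gradients of such polynomials lie in a small space closed under $D$.

\begin{lemma}\label{l:space}
Let $W\subset\F^N$ be the span of $\varphi,X\varphi,\dots,X^k\varphi$. There is a subspace $U\subset\E^N$ with $DU\subset U$ and $\dim U\le\nu$ that contains the leading coefficient of every nonzero vector of $W$.
\end{lemma}
\begin{proof}
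We may assume $\varphi\ne0$. We construct vectors $b_0=\varphi,b_1,\dots$ by Gaussian elimination. In each nonzero $b_i$ choose as pivot a coordinate at which $v(b_i)$ is attained. Then put
\[
b_{i+1}=Xb_i-\sum_{l\le i}c_{il}b_l,
\]
where $c_{i0},\dots,c_{ii}$ are chosen in turn to cancel the entries at the pivots of $b_0,\dots,b_i$. No subtraction lowers $v$ below $v(b_i)$. By induction $v(b_{i+1})\ge v(b_i)$ and $v(c_{il}b_l)\ge v(b_i)\ge v(b_l)$, so $c_{il}\in\mathcal O$. Thus $b_i=H_i\varphi$ with a monic operator $H_i\in\mathcal O[X]$ of order $i$.

Let $p\le k$ be the last index with $b_p\ne0$, and write $b=b_p$, $H=H_p$. The vectors $b_0,\dots,b_p$ span $W$; if $p<k$, this is because their span is closed under $X$. Their leading coefficients are in echelon form, hence independent. So the leading coefficient of every vector of $W$ is a combination of $\bar b_0,\dots,\bar b_p$. Let $U$ be the span of all $D^a\bar b_i$, $a\ge0$, $i\le p$. It remains to bound its dimension.

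Let $W'$ be the span over $\F$ of the vectors
\[
X^a\varphi\quad(a<n+k),\qquad\quad X^aT^\beta\varphi\quad(a<k,\ \beta\in\mathcal B,\ \beta\ne0).
\]
Then $\dim W'\le\nu$. Put $\mathcal N=W'+\{y\in\F^N:v(y)>v(b)\}$. We prove in three steps that
\begin{equation}\label{claim}
Z\varphi\in\mathcal N\quad\text{for every } Z\in\mathcal O[X].
\end{equation}

(i) Call an operator \emph{small} if it is a sum of terms $cX^aT^\beta$ with $v(c)>0$ and $\beta\in\mathcal B$. If $a\ge p$, then $cX^aT^\beta-cX^{a-p}T^\beta H$ is small and has degree less than $a$ in $X$. Here we use that $\beta'\le\beta\in\mathcal B$ implies $\beta'\in\mathcal B$. So every small operator is $Y=Y'H+Y''$, with $Y'$ and $Y''$ small and $Y''$ of degree less than $p$ in $X$. Hence $Y\varphi=Y'b+Y''\varphi\in\mathcal N$.

(ii) For $Q\in\mathcal O[X]$, Eq.~(\ref{lin}) gives
\[
QHL\varphi=-\eps Q\Lambda_1b-\eps Q[H,\Lambda_1]\varphi .
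\]
The first term on the right has $v>v(b)$. In each term of the commutator, at least one derivation from $\Lambda_1$ has acted on a coefficient of $H$. So only the $T^\beta$ with $\beta\in\mathcal B$ remain, and $\eps Q[H,\Lambda_1]$ is small. Thus $QHL\varphi\in\mathcal N$.

(iii) The reduction of $HL$ is nonzero and has order at most $n+k$. Dividing by it in $\E[D]$, we write $Z=QHL+Z'+Y$, where $Q,Z'\in\mathcal O[X]$, the order of $Z'$ is less than $n+k$, and $Y$ is small. With (i) and (ii) this proves (\ref{claim}).

A nonzero $D^a\bar b_i$ is the leading coefficient of the vector $X^aH_i\varphi$, for which $v=v(b_i)\le v(b)$. By (\ref{claim}) it is also the leading coefficient of a vector of $W'$. Vectors with independent leading coefficients are independent. Hence $\dim U\le\dim W'\le\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:general}]
Suppose that $N>\nu$. The space of $y\in\E^N$ with $\sum y_i\eta_i=0$ for all $\eta\in U$ is then nonzero and closed under $D$. Let $y$ be a vector of its reduced echelon basis. The vector $Dy$ lies in the same space and vanishes at all pivots, so $Dy=0$.

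Choose $j$ with $y_j\ne0$, and take $g_j$ from Lemma \ref{l:visible}. By (\ref{lin0}) and the chain rule, $\nabla g_j\in W$. Since $D_j\bar g_j\ne0$, the leading coefficient of this vector is $\nabla\bar g_j$. By Lemma \ref{l:space},
\[
\sum_iy_i\,D_i\bar g_j=0 .
\]
Expand in $\sigma_j$. By (\ref{dom}) and (\ref{const}), the term with $i=j$ is larger than $\bar g_j$, and no other term is. This is a contradiction.
\end{proof}

\subsection{SEsM with first-order simple equations}
An autonomous equation $P(w,w')=0$ defines a function field of one variable with a nonzero derivation. Equivalently, it defines a curve with the differential $\omega=dw/w'$. The equation is of \emph{general type} unless its field contains a nonconstant solution of $f'=1$, of $f'=cf$, or of a Weierstrass equation. It is \emph{new} if its field has no proper differential subfield of transcendence degree one. We use three results of \cite[Sects.~3 and 4]{npt}, valid over any algebraically closed field of constants of characteristic zero.
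\begin{enumerate}
\item[(A)] A field of general type is a finite extension of a differential subfield that is new and of general type.
\item[(B)] A new field remains new when the constants are extended.
\item[(C)] In a function field of one variable with a nonzero derivation, two differential subfields of transcendence degree one have an intersection of transcendence degree one.
\end{enumerate}
In the next proposition $u$ is an ordinary local analytic solution. We do not assume that the waves are independent or that the phases can be shifted.

\begin{proposition}\label{p:first}
Let $w_1,\dots,w_N$ be nonconstant solutions of first-order autonomous algebraic equations. Let a solution $u$ of (\ref{pde}) be algebraic over $B(w_1(\xi_1),\dots,w_N(\xi_N))$. Then $u$ is algebraic over the field generated by $B$, finitely many functions of the forms
\begin{equation}\label{classical}
\xi_j,\qquad \exp(c\,\xi_j),\qquad \wp(\xi_j+c;g_2,g_3),
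\end{equation}
and at most $\nu$ of the waves $w_j(\xi_j)$.
\end{proposition}
\begin{proof}
A wave that is not of general type is algebraic over a field generated by one of the functions (\ref{classical}). We adjoin these functions and their derivatives to $B$. From the other waves we keep a maximal subset that is algebraically independent over the enlarged $B$. For each of these, let $K_j$ be the new subfield given by (A). Then $u$ is a SEsM solution.

The function $u$ is algebraic over the field generated by $B$ and those $K_j$ for which $\delta_ju\ne0$. By Proposition \ref{p:general}, it suffices to show that $\delta_ju\ne0$ makes $u$ singular along the $j$-th wave.

The differential $\omega$ of $K_j$ has a zero. Otherwise it would be a regular differential on an elliptic curve, or a differential on the projective line with two poles counted with multiplicity, and neither is of general type. At a zero of order $m\ge1$, the function $s=\int\omega$ is the $(m+1)$-th power of a local parameter. Expansion in this parameter is a formal solution $\iota_j$ with
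\begin{equation}\label{branch}
\iota_j(K_j)\not\subset\C((s)).
\end{equation}

Let $\tilde u$ be any conjugate of $u$, so that $\delta_j\tilde u\ne0$. We take $\Omega_j$ as the field of constants and $\delta_j$ as the derivation. The fields $\Omega_jK_j$ and $\Omega_j(\tilde u,\delta_j\tilde u)$ are differential subfields of $\Omega_jK_j(\tilde u)$ of transcendence degree one. By (C) so is their intersection. By (B) it equals $\Omega_jK_j$. Hence
\[
K_j\subset\Omega_j(\tilde u,\delta_j\tilde u).
\]
If the branch given by $\tilde u$ lay in $\Omega_j[[s]]$, every element of $\iota_j(K_j)$ would be a Laurent series. This contradicts (\ref{branch}).
\end{proof}

The number of exponentials cannot be bounded, as the multisoliton solutions of the Korteweg--de Vries equation show \cite{hirota}. By the proposition, the equations of general type in the chain of $(G'/G)_N$-methods cannot produce such an unbounded sequence of multi-wave solutions for any equation (\ref{pde}).

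\subsection{SEsM with simple equations of arbitrary order}
Now let the simple equations be arbitrary, and let $u$ be rational in the waves and their derivatives. This includes the polynomial form of \cite{vd} followed by a transformation such as $u=\partial_x^2\log F$. A simple equation may contain more than $u$ needs, for example a square root that enters $u$ only through its square. We must therefore allow each $K_j$ to be replaced by a subfield, which is the field of an autonomous system of no greater order.

\begin{proposition}\label{p:pain}
Let $u\in\Frac\mathcal A$ be a SEsM solution of (\ref{pde}). There are differential fields $\C\subset K_j^0\subset K_j$ such that $u\in\Frac(B\otimes K_1^0\otimes\dots\otimes K_N^0)$ and all but at most $\nu$ of the $K_j^0$ pass the Painlev\'e test.
\end{proposition}
\begin{proof}
Fix $j$, and let $A$ be the field generated by $B$ and the $K_i$, $i\ne j$. Write $u=\sum a_ig_i/\sum a_ih_i$, where $g_i,h_i\in K_j$ and the $a_i\in A$ are linearly independent over $\C$. The family consisting of the $a_i$ and the $ua_i$ is linearly dependent over $K_j$. Take a minimal dependent subfamily, and normalize one coefficient of its linear relation to $1$. Let $K_j^0$ be the differential field generated over $\C$ by the coefficients. The $a_i$ are independent over $K_j$, so the relation can be solved for $u$. Thus $u\in\Frac(A\otimes K_j^0)$.

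Let $\iota$ be a formal solution of $K_j^0$ with $\iota(u)\in A[[s]]$. We claim that $\iota(K_j^0)\subset\C((s))$. Put $\Sigma=\C(\lambda)((s^\C))$. The ring
\[
A\otimes_\C\Sigma=(A\otimes_\C K_j^0)\otimes_{K_j^0}\Sigma
\]
embeds in $A(\lambda)((s^\C))$. So $\Frac(A\otimes K_j^0)$ and $\Sigma$ are linearly disjoint over $K_j^0$, and the normalized relation of our subfamily is unique over $\Sigma$ as well.

Consider the automorphism $s^r\mapsto e^{2\pi ir}s^r$, $\lambda\mapsto\lambda+2\pi i$. It preserves $\Sigma$ and fixes each member of the subfamily. Hence it fixes the coefficients of the relation. For a nonzero rational function $a$, the identity $e^{2\pi ir}a(\lambda+2\pi i)=a(\lambda)$ forces $r$ to be an integer and $a$ to be constant. So the coefficients are Laurent series, which proves the claim.

We make this replacement for $j=1,\dots,N$ in turn. Later replacements do not change the series $\iota(u)$ of an earlier index. By the claim, $u$ is then singular along every wave whose field $K_j^0$ fails the test. Proposition \ref{p:general} completes the proof.
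\end{proof}

\subsection{Solutions that need $n$ simple equations}
We use Rosenlicht's equation \cite{ros}
\begin{equation}\label{rosen}
w'=w^3-w^2,
\end{equation}
which is a simple equation of the $(G'/G)_3$-method. Its solution is $w=1/(1+e^V)$, where $V+e^V=\xi$. It satisfies (\ref{pole}) with $\rho=1/2$.

Let $\mathcal M$ be the field of functions meromorphic for all $x\in\C$ and for $t$ in some fixed disc. It contains all functions (\ref{classical}) with linear phases. So it contains every solution given by the Tanh-method, the conventional $G'/G$-method, the Exp-function method with any number of phases, or a finite Fourier sum.

\begin{proposition}\label{p:example}
Let $n\ge2$, $w_j=w(x-jt)$ and $u=w_1+\dots+w_n$. Then $u$ solves an equation
\[
u_t=\partial_x^nu+R(u,\dots,\partial_x^{n-1}u),
\]
where $R$ is algebraic with constant coefficients. If $u$ is algebraic over $\mathcal M(g_1,\dots,g_m)$, where the $g_i$ are traveling waves that solve first-order autonomous algebraic equations, then $m\ge n$.
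\end{proposition}
\begin{proof}
The entire function $V+e^V$ has the set of critical values $S=-1+(2\mathbb Z+1)\pi i$. It has no finite asymptotic value. Indeed, on a path to infinity along which it is bounded, $V=\log(-V)+o(1)$ for a continuous branch of the logarithm. Then $\operatorname{Re}V>0$ eventually, so the argument of $V$ is bounded and $|V|\le\log|V|+O(1)$, which is impossible. Hence $V+e^V$ defines a connected covering of $\C\setminus S$ of infinite degree. So $w=1/(1+\xi-V)$ can be continued along every path in $\C\setminus S$, and it takes infinitely many values over each point.

We show that $w_1,\dots,w_n$ are algebraically independent over $\mathcal M$, whatever the disc. Given a polynomial relation, fix a generic $t$. The sets $jt+S$ are disjoint. A loop in the $x$-plane that goes to a point of one of them, circles it and returns along the same path changes only the corresponding $w_j$. So the branches of the $w_j$ can be changed independently. At a generic $x$ the polynomial then vanishes on a product of infinite sets, and therefore it is zero.

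In particular the functions $\partial_xw_j=w_j^3-w_j^2$ are linearly independent over the functions of $t$, and their Wronskian in $x$ is nonzero. This Wronskian, divided by $\prod\partial_xw_j$, is the Jacobian of the polynomial map
\[
(w_1,\dots,w_n)\longmapsto(u,\partial_xu,\dots,\partial_x^{n-1}u).
\]
So the $w_j$ are algebraic functions of $u,\dots,\partial_x^{n-1}u$. The same is true of $u_t-\partial_x^nu$, which is a polynomial in the $w_j$. This gives $R$.

The algebraic closure of $\mathcal M(g_1,\dots,g_m)$ is closed under $\partial_x$. If it contains $u$, it therefore contains all the $w_j$. Comparison of transcendence degrees over $\mathcal M$ gives $m\ge n$.
\end{proof}

\section{Concluding remarks}
We have measured the difference between SEsM and its particular cases. For evolution equations of the form (\ref{pde}), the largest number of first-order simple equations that can be needed beyond exponential and elliptic functions lies between $n$ and $2n-1$. For polynomials in waves with poles the exact number of waves is $n$. The upper bounds do not depend on the degree of the nonlinearity, the degrees of the simple equations or the speeds of the waves.

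Two questions remain open. We do not know whether $2n-1$ can be lowered to $n$. The function $R$ in Proposition \ref{p:example} is algebraic, and for polynomial $R$ the exact number may be smaller still. Also, apart from Proposition \ref{p:poly}(b), the proofs use that the reduced operator in (\ref{lin}) is an ordinary differential operator. They do not cover equations such as the Klein--Gordon and Benjamin--Bona--Mahony equations, in which derivatives with respect to $t$ enter the principal part.

\end{document}
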